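# THE ORDER OF THE STRANDS IN THE FAREY WEB: A SHORT PROOF

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We give a short proof of the theorem of Brucks, Ringland and Tresser on the order in which strands of the Farey web cross a horizontal line of parameter space. The order is decided by the position of one point of one cycle at one parameter value. We also show that a strand can miss a horizontal line, and we prove the theorem in a form which covers this possibility.

## 1. Introduction

The Farey web, introduced in [BRT1], is a system of loci joining the tips of the frequency-locking regions of a two-parameter family of circle maps. This note concerns the central result about it, [BRT1, Theorem 3]. On a horizontal line, the strands belonging to the Farey neighbors of $\frac pq$ occur in one of three orders, according to whether the line meets the $\frac pq$-locking region in a segment, in a point, or not at all.

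The proof in [BRT1] uses Boyland's description of the boundaries of locking regions [B], the results of MacKay and Tresser on the number and interlacing of twist cycles [MT], a lemma from [BT], and a separately proved characterization of tips. From these it derives a series of implications by contradiction. We need none of those four results. We take a cycle of the upper monotone bound at the last parameter where its rotation number is $\frac pq$, cut the graph of the map at the level of that cycle, and apply the minimum principle once.

The tools are old. Cutting a graph to obtain a monotone map is a device found in [CGT, M, B], and the minimum principle goes back to Singer [S]. The periodicity of $C^+$ in our Lemma is a version of a result of [B], which we reprove. From [BRT1] we keep the idea of comparing parameters through the monotone bounds and the combinatorics of twist cycles, as well as the deduction of Corollary 2. All our comments refer to the 1996 text; we have not been able to consult the later paper [BRT2].

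Section 2 contains the definitions and statements, Section 3 three elementary facts, and Section 4 the proofs.

## 2. Summary of Results

By a *lift* we mean a continuous map $F:\mathbb R\to\mathbb R$ commuting with $x\mapsto x+1$. We consider $C^3$ lifts of two kinds.

- A *bimodal* lift has exactly two critical points modulo 1, a maximum $C$ and a minimum $K$, with $C<K<C+1$. Its Schwarzian derivative $S(F)=F'''/F'-\frac32(F''/F')^2$ is negative wherever $F'\ne0$. The points $K^-\in(K-1,C)$ and $C^+\in(K,C+1)$ are determined by $F(K^-)=F(K)$ and $F(C^+)=F(C)$.
- A *critical* lift is increasing and has one critical point $C$ modulo 1. Here we put $K^-=K=C^+=C$ and impose no condition on $S(F)$.

Fix such an $F$ and let $F_a=F+a$. We call this one-parameter family *the line*. In a family of the Class $\mathcal N$ of [BRT1], the web is defined on and above the critical line, and every horizontal line there has this form.

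The upper and lower monotone bounds of $F_a$ are the non-decreasing lifts
$$U_a(x)=\sup_{y\le x}F_a(y),\qquad D_a(x)=\inf_{y\ge x}F_a(y).$$
Thus $U_a$ is constant on $[C,C^+]$ and equals $F_a$ on $[C^+,C+1]$, while $D_a$ is constant on $[K^-,K]$ and equals $F_a$ on $[K,K^-+1]$. Write $\rho$ for the rotation number of a non-decreasing lift. Fix any rational $\frac pq$ in lowest terms, with $q\ge1$, and set
$$\Psi_1=\min\{a\mid\rho(D_a)=\tfrac pq\},\qquad \Psi_2=\max\{a\mid\rho(U_a)=\tfrac pq\}.$$
The rotation set of $F_a$ is $[\rho(D_a),\rho(U_a)]$ [ALM, Theorem 3.7.20]. So these are the $\Psi_i$ of [BRT1], and $F_a$ is *$\frac pq$-locked* (has rotation set $\{\frac pq\}$) exactly when $\Psi_1\le a\le\Psi_2$. When $\Psi_1=\Psi_2$, this parameter is a *tip*.

**Definition 1.** The *parents* of $\frac pq$ are the fractions $\frac{p_1}{q_1}<\frac{p_2}{q_2}$ with $pq_1-p_1q=p_2q-pq_2=1$ and $1\le q_1,q_2\le q$. For $j\ge0$ let
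$$l_j=\frac{jp+p_1}{jq+q_1},\qquad r_j=\frac{jp+p_2}{jq+q_2}.$$
Those with $j\ge1$ are the *children* of $\frac pq$.

**Definition 2** [BRT1]. Let $r=\frac mn$ be in lowest terms. The parameter $a$ lies on the strand $\mathcal L_r$ if $F_a^n(C^+)=K^-+m$ and, in the bimodal case,
$$F_a^i(C^+)\notin[C,C^+)+\mathbb Z\quad(0<i\le n),\qquad F_a^i(C^+)\ne K^-+m\quad(0<i<n).$$
It lies on $\mathcal R_r$ if $F_a^n(K^-)=C^++m$ and, in the bimodal case,
$$F_a^i(K^-)\notin(K^-,K]+\mathbb Z\quad(0<i\le n),\qquad F_a^i(K^-)\ne C^++m\quad(0<i<n).$$

Along these orbit segments $F_a$ agrees with $U_a$ and with $D_a$ respectively. Let $L(r)$ and $R(r)$ be the solutions $a$ of
$$U_a^n(C^+)=K^-+m\qquad\text{and}\qquad D_a^n(K^-)=C^++m$$
respectively. They exist and are unique by Remark 1 below. Then $\mathcal L_r$ can meet the line only at $L(r)$, and $\mathcal R_r$ only at $R(r)$. Put $L_j=L(r_j)$ and $R_j=R(l_j)$.

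**Theorem 1.** *For every bimodal or critical lift $F$ and every $\frac pq$, exactly one of the following holds.*

(1) $\quad L_0>L_1>\cdots>L_j>\cdots>\Psi_2>\Psi_1>\cdots>R_j>\cdots>R_1>R_0$

(2) $\quad L_0\le L_1\le\cdots\le L_j\le\cdots<\Psi_2<\Psi_1<\cdots\le R_j\le\cdots\le R_1\le R_0$

(3) $\quad L_j=\Psi_2=\Psi_1=R_j$ *for all* $j\ge0$

*Moreover, in (2) we have $L_j<L_{j+1}$ whenever $\mathcal L_{r_{j+1}}$ meets the line, and $R_{j+1}<R_j$ whenever $\mathcal R_{l_{j+1}}$ meets the line.*

In [BRT1, Theorem 3], $L_j$ and $R_j$ are by definition the points where the strands meet the line. For such points all the inequalities in (2) are strict, so Theorem 1 contains that theorem in full. We separate out the last sentence because these points need not exist, contrary to [BRT1, Theorem 1].

**Proposition 1.** *Let $F(x)=x+\frac b{2\pi}\sin2\pi x$ and $\frac pq=\frac12$. For an open interval of values $b>1$, alternative (2) holds with $L_0=L_1=L_2=\cdots$, and no $\mathcal L_{r_j}$ with $j\ge1$ meets the line.*

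This does not affect the incidence of strands with tips [BRT1, Theorem 2], or the Farey organization of locking ([BT] and [BRT1, Theorem 4]), as the following corollaries show.

**Corollary 1.** *Let $p\neq0$. If some $F_a$ is $\frac pq$-locked, then every $\mathcal L_{r_j}$ and every $\mathcal R_{l_j}$ meets the line. In particular, a tip lies on all of them.*

**Corollary 2.** *Suppose that $\frac{p'}{q'}$ is reached from $\frac pq$ by passing to a child one or more times. If some $F_a$ is $\frac{p'}{q'}$-locked, then the $\frac pq$-locked parameters form a segment of positive length.*

## 3. Preparatory material on monotone lifts and the Schwarzian

Everything in this section is standard.

**Fact 1** (see [ALM, Section 3.7]). Let $H$ be a non-decreasing lift. The limit $\rho(H)=\lim_n(H^n(x)-x)/n$ exists and does not depend on $x$. We have $\rho(H)>\frac pq$ iff $H^q(x)>x+p$ for all $x$, and $\rho(H)<\frac pq$ iff $H^q(x)<x+p$ for all $x$.

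**Remark 1.** For non-decreasing lifts and $n\geq1$, induction shows that $G\le H$ implies $G^n\le H^n$, and that $(H+t)^n\ge H^n+t$ for $t\ge0$. Hence $D_a^n(K^-)$, and each of the three expressions on the left below, is an increasing homeomorphism of $\mathbb R$ as a function of $a$. Fact 1 identifies the zeros of the first two, and we obtain:

$$\min_x\,(U_a^q(x)-x-p)\quad\text{has the sign of}\quad a-\Psi_2,\tag{4}$$
$$\max_x\,(D_a^q(x)-x-p)\quad\text{has the sign of}\quad a-\Psi_1,\tag{5}$$
$$U_a^n(C^+)-K^--m\quad\text{has the sign of}\quad a-L(\tfrac mn).\tag{6}$$

Here and below a sign is $+$, $-$ or $0$.

**Fact 2.** Let $H$ be a non-decreasing lift and let $H^q(x)=x+p$. List the set $\mathcal O=\{H^k(x)\mid k\ge0\}+\mathbb Z$ in increasing order as $(x_i)_{i\in\mathbb Z}$. Then $x_{i+q}=x_i+1$ and $H(x_i)=x_{i+p}$. We call $\mathcal O$ a *$\frac pq$-cycle* of $H$.

Indeed, $x_{i+s}=x_i+1$ for some $1\le s\le q$. On $\mathcal O$ the map $H^q$ is translation by $p$, so $H$ is an increasing bijection of $\mathcal O$, say $H(x_i)=x_{i+e}$. Then $qe=ps$, which forces $s=q$ and $e=p$.

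**Fact 3.** Let $g$ be $C^3$ on $[y,z]$, with $g'>0$ and $S(g)<0$ on $(y,z]$. If $g(y)<y$, $g(z)=z$ and $g'(z)\ge1$, then $g(x)<x$ on $[y,z)$.

This is a form of the minimum principle. If $g(x)\ge x$ for some $x\in(y,z)$, the mean value theorem gives $y<s<x<t<z$ with $g'(s)>1\ge g'(t)$. The minimum of $g'$ on $[s,z]$ is then attained at an interior point. There $g''=0$ and $g'''\ge0$, contradicting $S(g)<0$.

Finally, the identity $S(f\circ h)=(S(f)\circ h)(h')^2+S(h)$ shows that the iterates of a bimodal lift have negative Schwarzian away from their critical points.

## 4. Proofs

Write $U$ and $D$ for $U_{\Psi_2}$ and $D_{\Psi_2}$. By (4),
$$U^q(x)\ge x+p\quad\text{for all }x,\tag{7}$$
with equality somewhere. So $U$ has a $\frac pq$-cycle $\mathcal O=(x_i)$, which we index so that $x_0<C\le x_1$. In fact
$$x_0<C\le C^+\le x_1,$$
since $x_1<C^+$ would give $U^q(C^+)=U^q(x_1)=x_1+p<C^++p$. The three alternatives of Theorem 1 will correspond to the three possible positions of $x_0$ relative to $K^-$.

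**Lemma.** *$\Psi_1-\Psi_2$ has the sign of $x_0-K^-$. If $x_0\ge K^-$, then $x_1=C^+$.*

*Proof.* Put $f=F_{\Psi_2}$ and $g=f^q-p$. The cycle $\mathcal O$ misses $[C,C^+)+\mathbb Z$, so $U=f$ at each of its points and immediately to their right. Hence, by (7),
$$g(x_1)=x_1,\qquad g(x)\ge x\ \text{ on a right neighborhood of }x_1.\tag{8}$$

*Suppose $x_0<K^-$.* By (5) it suffices to find $x$ with $D^q(x)>x+p$. If $F$ is critical, then $D=U=f$, and (7) is not an identity because $g'(C)=0$. If $F$ is bimodal, then $\mathcal O$ misses $[K^-,K]+\mathbb Z$. So near $x_1$ we have $D^q-p=g$ and $S(g)<0$. The identity map has Schwarzian $0$, so the inequality in (8) is strict at points arbitrarily close to $x_1$.

*Suppose $x_0\ge K^-$.* Then $K^-\le x_0<C$, so $F$ is bimodal and there is $y\in[K,C^+)$ with $f(y)=f(x_0)$. Let $G$ be the lift which is constant on $[x_0,y]$ and equals $f$ on $[y,x_0+1]$. Since $f'>0$ on $(y,x_0+1]$, the lift $G$ is non-decreasing. It agrees with $U$ on $[C^+,x_0+1]+\mathbb Z$, and in particular on $\mathcal O$. We claim that
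$$G^q(x)<x+p\quad\text{for all }x\notin\mathcal O.\tag{9}$$

Let $I_i=[x_i,x_{i+1}]$. If $q\nmid i$, then $I_i$ lies in an integer translate of $[x_1,x_0+1]$. So $G=U=f$ on $I_i$, and this map is a diffeomorphism onto $I_{i+p}$. Now $G=f$ maps $[y,x_1]$ onto $I_p$, and $q$ divides none of $p,2p,\dots,(q-1)p$. Therefore $G^q-p=g$ on $[y,x_1]$, with $g'>0$ and $S(g)<0$ on $(y,x_1]$.

We have $g(y)=x_0<y$, and $g'(x_1)\ge1$ by (8). Fact 3 thus gives (9) on $[y,x_1)$. It also holds on $(x_0,y]$, where $G^q-p$ is constantly $x_0$. Every other $I_i$ is carried onto an integer translate of $I_0$ by an iterate $G^k$, $0\le k<q$, which is an increasing homeomorphism on $I_i$ and commutes with $G^q-p$. This proves (9).

Since $U$ and $G$ agree at $C^+$ and on $I_p,\dots,I_{(q-1)p}$, we have $G^q(C^+)=U^q(C^+)\ge C^++p$. By (9), $C^+\in\mathcal O$. That is, $x_1=C^+$.

Finally, $D\le G$, because $G(x)$ is always a value $f(x')$ with $x'\ge x$. So $D^q(x)\le G^q(x)\le x+p$ for all $x$. By (5), $\Psi_2\le\Psi_1$, with equality iff $D$ has a $\frac pq$-cycle. If $x_0=K^-$, then $D=G$ has the cycle $\mathcal O$. Conversely, a $\frac pq$-cycle of $D$ lies in $\mathcal O$ by (9). By Fact 2 it then equals $\mathcal O$, and $D(x_0)=x_p$. This says that $f(K^-)=f(x_0)$, whence $x_0=K^-$. $\square$

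*Proof of Theorem 1.* Fix $j$ and write $r_j=\frac mn$, so that $mq-np=1$ and $r_{j+1}=\frac{m+p}{n+q}$. By Fact 2,
$$U^n(C^+)-m\ \le\ U^n(x_1)-m\ =\ x_{1+np-mq}\ =\ x_0,$$
and by the Lemma equality holds if $x_0\ge K^-$. So by (6), $\Psi_2-L_j$ has the sign of $x_0-K^-$. Using the Lemma again,
$$\Psi_2-L_j\quad\text{has the sign of}\quad\Psi_1-\Psi_2.\tag{10}$$

To compare $L_j$ with $L_{j+1}$, put $H=U_{L_j}$ and $z=H^q(C^+)-p$. By (6), $L_j-L_{j+1}$ has the sign of $\delta=H^{n+q}(C^+)-K^--m-p$. Since $H^n(C^+)=K^-+m$, we can write $\delta$ in two ways:
$$\delta=H^q(K^-)-K^--p=H^n(z)-H^n(C^+).$$

If $\Psi_1<\Psi_2$, then $L_j>\Psi_2$ by (10), and the first expression is positive by (4). Hence $L_j>L_{j+1}$.

If $\Psi_1>\Psi_2$, then $L_j<\Psi_2$ by (10) and $C^+=x_1$ by the Lemma. So $z<U^q(C^+)-p=C^+$, the second expression is at most $0$, and $L_j\le L_{j+1}$. Suppose that equality holds and that $\mathcal L_{r_{j+1}}$ meets the line. By Definition 2, the points $z,H(z),\dots,H^{n-1}(z)$ avoid $[C,C^+)+\mathbb Z$, so $H$ is strictly increasing on a right neighborhood of each of them. Then $H^n(z)<H^n(C^+)$, contradicting $\delta=0$.

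Together with (10), this proves everything asserted about the $L_j$. For the $R_j$, apply the result to $\tilde F(x)=-F(-x)$ and $-\frac pq$. The lift $\tilde F$ is of the same kind as $F$, and reflection exchanges the two monotone bounds and the two kinds of strand. Explicitly,
$$(\tilde K^-,\tilde C,\tilde K,\tilde C^+)=(-C^+,-K,-C,-K^-),\qquad \tilde U_{-a}(x)=-D_a(-x),$$
$$\tilde r_j=-l_j,\qquad\tilde L_j=-R_j,\qquad\tilde\Psi_1=-\Psi_2,\qquad\tilde\Psi_2=-\Psi_1.$$
Thus (1), (2) or (3) holds according as $\Psi_1<\Psi_2$, $\Psi_1>\Psi_2$ or $\Psi_1=\Psi_2$. $\square$

*Proof of Corollary 1.* Alternative (1) or (3) holds. We may assume that $F$ is bimodal, and by reflection we need only treat $\mathcal L_{r_j}$. With $H$ and $\frac mn$ as above, it suffices to check the two restrictions of Definition 2 for the $H$-orbit of $C^+$, since the first makes this an orbit segment of $F_{L_j}$.

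In case (3) the orbit consists of the distinct points $x_{1+ip}$ of $\mathcal O$, so both restrictions hold.

In case (1), Fact 1 gives $\frac pq<\rho(H)\le\frac mn$. Any fraction $\frac st$ in this range has
$$t=q(mt-ns)+n(sq-tp)\ge n.$$
So $H$ has no periodic point modulo 1 of period less than $n$. For $0<i<n$ this excludes $H^i(C^+)=H^n(C^+)$. It also excludes $H^i(C^+)\in[C,C^+)+\mathbb Z$, which would give $H^{i+1}(C^+)\in H(C^+)+\mathbb Z$. For $i=n$, the first restriction follows from $C^+-1\le x_1-1\le x_0<K^-<C$. $\square$

*Proof of Corollary 2.* By induction and reflection we may assume that $\frac{p'}{q'}=r_j$ with $j\ge1$. Its right parent is $r_{j-1}$. Let $\Psi_2'$ be the value of $\Psi_2$ for $r_j$. Alternative (2) is excluded for $r_j$, so $\Psi_2'\le L(r_{j-1})=L_{j-1}$. Also $\Psi_2<\Psi_2'$, because $\rho(U_{\Psi_2'})=r_j>\frac pq$. Thus $\Psi_2<L_{j-1}$, and (1) holds for $\frac pq$. $\square$

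*Proof of Proposition 1.* For $b>1$ the lift $F$ is bimodal, and here $r_j=\frac{j+1}{2j+1}$. Let $a=L_0$, so that $F_a(C^+)=K^-+1$. Put $\Delta=F(C)-F(K)$ and
$$w=F_a(K^-)=K^-+1-\Delta.$$
These quantities are continuous in $b$. As $b\downarrow1$ we have $w-K\to1$, while for large $b$ we have $\Delta>1$ and so $w<K$. Hence $w=K$ for some $b$, and $C<w<C^+$ on an open interval of values of $b$.

For such $b$ we have $\Delta<1$. This gives $C^+-1<K^-<C$, and so $U_a(K^-)=w$. Since $U_a(w)=U_a(C^+)=K^-+1$, it follows that
$$U_a^{2j+1}(C^+)=K^-+j+1\quad\text{for all }j\ge0.$$
Thus every $L_j$ equals $a$. But $F_a^2(C^+)=w+1\in[C,C^+)+\mathbb Z$, so no $\mathcal L_{r_j}$ with $j\ge1$ meets the line. By Corollary 1, alternative (2) holds. $\square$

## References

[ALM] L. Alsedà, J. Llibre, and M. Misiurewicz, *Combinatorial dynamics and entropy in dimension one*, World Scientific, River Edge NJ, 1993.

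[B] P. L. Boyland, *Bifurcations of circle maps: Arnol'd tongues, bistability and rotation intervals*, Commun. Math. Phys. **106** (1986), 353–381.

[BRT1] K. Brucks, J. Ringland, and C. Tresser, *Organization of parameter space for simple circle maps: the Farey web*, arXiv:math/9604230 (1996).

[BRT2] K. Brucks, J. Ringland, and C. Tresser, *An embedding of the Farey web in the parameter space of simple families of circle maps*, Physica D **161** (2002), 142–162.

[BT] K. M. Brucks and C. Tresser, *A Farey tree organization of locking regions for simple circle maps*, Proc. Amer. Math. Soc. **124** (1996), 637–647.

[CGT] A. Chenciner, J.-M. Gambaudo, and C. Tresser, *Une remarque sur la structure des endomorphismes de degré 1 du cercle*, C. R. Acad. Sci. Paris Sér. I **299** (1984).

[M] M. Misiurewicz, *Twist sets for maps of the circle*, Ergodic Theory Dynam. Systems **4** (1984), 391–404.

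[MT] R. S. MacKay and C. Tresser, *Transition to topological chaos for circle maps*, Physica D **19** (1986), 206–237.

[S] D. Singer, *Stable orbits and bifurcation of maps of the interval*, SIAM J. Appl. Math. **35** (1978), 260–267.
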